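\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dP}{\mathsf d}
\newcommand{\ub}{u^{\mathsf b}}
\newcommand{\yg}{y^\gamma}
\DeclareMathOperator{\Cov}{Cov}

\title{Bootstrapping First-Price Pacing Equilibrium with Many Buyers:\\ Minimax Rates and a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-price pacing equilibrium (FPPE) models budget management in advertising auctions. Liao and Kroer (2024) showed that its pacing multipliers can be bootstrapped when the number $n$ of buyers is fixed, no buyer is degenerate, and a consistent Hessian estimate is available. We give a bootstrap that uses no Hessian estimate, admits any number of degenerate buyers, and lets $n$ come within a polylogarithmic factor of the number $t$ of items. We bound its error for the joint law of all multipliers. For every modulus of continuity of the Hessian, the bound is minimax optimal, logarithms included, once $n$ is at least a power of $t$. For example, let the Hessian be Lipschitz, the payment covariance well conditioned and the budgets of order $1/n$, with $n\log t=o(t)$. Then the law can be estimated if and only if $t/(n\log^{5/2}t)\to\infty$. These results exclude buyers who are within sampling error of being degenerate without being degenerate. We show that this exclusion is necessary for estimating the law, and give simultaneous confidence intervals that do not need it.
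\end{abstract}

\section{Introduction}

An advertising platform keeps each buyer within budget by multiplying her bids by a pacing multiplier. When items are sold by first-price auction, the resulting steady state is the first-price pacing equilibrium (FPPE) of \citet{conitzer}. The platform observes the multipliers $\beta^\gamma$ of a market with $t$ sampled items and wants to know how far they are from the multipliers $\beta^*$ of the underlying limit market.

\citet{lk24} developed the bootstrap theory for this problem. Call a buyer \emph{degenerate} if she is unpaced and also exhausts her budget. Their main result (Theorem 4 there) concerns one fixed market with a twice continuously differentiable objective and no degenerate buyer. Given a consistent Hessian estimate, their bootstrap converges to the limit law $\cJ_{\mathsf{FPPE}}$ of $\sqrt t(\beta^\gamma-\beta^*)$. They ask for a theory without the condition on buyers, and for a better treatment of the Hessian.

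A theory for one fixed market has a further limitation. Platforms have very many buyers, and each wins a small share of the items. The practical question is how many items \emph{per buyer} are needed before a bootstrap can be trusted. We answer it up to constants. Below, $m$ is the smallest budget in the observed market, in units of the largest possible value, and $L=\log(nt)$. With $n$ budgets of order $1/n$ we have $m\asymp t/n$.

\textbf{We give a bootstrap whose error depends on $n$ only through $m$ and $L$.} It re-solves the observed market at perturbed budgets. Theorem~\ref{thm:upper} bounds its error in finite samples, with degenerate buyers allowed. For a fixed market it is consistent under the smoothness assumption of \citet{lk24} alone (Corollary~\ref{cor:fixed}).

\textbf{We prove matching lower bounds.} They apply to every estimator of the sampling distribution (Theorem~\ref{thm:lower}). Table~\ref{tab} lists the resulting rates for H\"older Hessians. The optimal rate is attained without knowing the modulus of continuity (Corollary~\ref{cor:adapt}).

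\textbf{We give simultaneous confidence intervals with no condition on the buyers.} Their correction term is of smaller order than the sampling error bound as soon as $m/L\to\infty$ (Theorem~\ref{thm:band}).

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
H\"older exponent & Payment covariance & Minimax error & Tends to zero iff\\
\midrule
$1/2\le s\le1$ & well conditioned & $\sqrt L\,(L/m)^{s/(2s+1)}$ & $m\gg L^{2+1/(2s)}$\\
$1/2\le s\le1$ & unrestricted & $\sqrt L\,(L/m)^{1/4}$ & $m\gg L^{3}$\\
$0<s\le1/2$ & either & $\sqrt L\,(L/m)^{s/2}$ & $m\gg L^{1+1/s}$\\
\bottomrule
\end{tabular}
\caption{Results for FPPE. Errors are capped at one. The lower bounds hold in the ranges of $(n,t,m)$ stated in Theorem~\ref{thm:lower}.}
\label{tab}
\end{table}

\textbf{Notations.} We write $\|u\|=\max_i|u_i|$ and, for the budget vector $b$, $\|z\|_b=\max_i|z_i|/b_i$. Inequalities between vectors, exponentials and the product $\circ$ are coordinatewise. A scalar added to a vector is added to each coordinate. We write $Qf=\int f\,dQ$, and $P_t$ is the empirical measure of $t\ge3$ i.i.d.\ draws from $P$.

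\paragraph{Bootstrap Error}
We use the Prokhorov distance for the norm $\|\cdot\|$. That is, $\dP(\mu,\mu')$ is the infimum of all $r>0$ such that $\mu(A)\le\mu'(A^r)+r$ for every Borel set $A\subset\R^n$, where $A^r$ is the $r$-neighborhood of $A$. It controls every bounded Lipschitz function of the whole vector of multipliers. If two laws have a coupling that is within $r$ with probability at least $1-r$, their distance is at most $r$. For fixed $n$, convergence in $\dP$ is weak convergence.

Related work and the origins of our tools are discussed in Appendix~\ref{app:related}.

\section{Review of FPPE}

There are $n$ buyers with budgets $b_i>0$. We identify an item with its vector of values $v$, and scale money so that $v\in[0,1]^n$. Items have law $P$. We work with log multipliers $y=\log\beta$. The price of $v$ at $y$ is $p_y(v)=\max_ie^{y_i}v_i$. A \emph{payment vector} at $y$ is $p_y(v)x(v)$, where $x(v)$ is a probability vector supported on the highest bidders. Its mean under an item distribution $Q$ is a \emph{spend vector}. Let $X_y$ be the payment vector that breaks ties in favor of the smallest index.

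\begin{defn}[Equilibrium with caps]
For caps $c\in(-\infty,\infty]^n$ and budgets $d\in(0,\infty]^n$, the equilibrium $Y_Q(c,d)$ is the point $y\le c$ that has a spend vector $\sigma\le d$ with $\sigma_i=d_i$ whenever $y_i<c_i$.
\end{defn}

Spend vectors are the subgradients of $y\mapsto Qp_y$. So the definition states the optimality conditions of the dual Eisenberg--Gale program
\[
\min_y\ Qp_y-\sum_{i:\,d_i<\infty}d_iy_i\quad\text{subject to}\quad y\le c,\quad y_i=c_i\text{ if }d_i=\infty .
\]
The program is coercive if every buyer with $c_i=\infty$ has $d_i<\infty$ and $Qv_i>0$. Its solution is unique by Lemma~\ref{lem:stab}.

The limit FPPE is $y^*=Y_P(0,b)$ and the observed FPPE is $\yg=Y_{P_t}(0,b)$. Put
\[
m=t\min\{1,b_1,\dots,b_n\},\qquad L=\log(nt),\qquad \eps=\sqrt{L/m}.
\]
We will see that $\|\yg-y^*\|$ is at most of order $\eps$.

\subsection{Smoothness Assumptions}

Let $R(y)=Pp_y$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. Thus $\omega(r)\ge r$ for $r\le1$, and $\omega(Kr)\le K\omega(r)$ for $K\ge1$.

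\begin{defn}[Smooth market]
Let $\kappa\ge1$. A market is $(\kappa,\omega)$-smooth if $R$ is twice continuously differentiable on the ball $\|y-y^*\|\le1/\kappa$ and, for $y,y'$ in this ball and all $u$,
\[
\|\nabla^2R(y)u\|_b\le\kappa\|u\|,\qquad
\|(\nabla^2R(y)-\nabla^2R(y'))u\|_b\le\kappa\,\omega(\|y-y'\|)\,\|u\| .
\]
\end{defn}

Every market satisfying assumption \textsf{SMO} of \citet{lk24}, which is twice continuous differentiability near $\beta^*$, is $(\kappa,\omega)$-smooth for some $\kappa$ and $\omega$. The constant $\kappa$ bounds the elasticity of spending, and it need not grow with $n$.

For example, suppose each item is valued by a random set $A$ of at most $k$ buyers, with $\PP(i\in A)\le kb_i$. Given $A$, let the log values have a density $f_A$ on $\R^A$ that is supported in $[-k,0]^A$ and has a $k$-Lipschitz gradient. Given $A$, the expected price is $\int\max_{i\in A}e^{x_i}f_A(x-y_A)\,dx$. Placing one derivative on the maximum and two on $f_A$ shows that the market is smooth with $\omega(r)=r$ and with $\kappa$ depending only on $k$.

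On the ball write $S(y)=\nabla R(y)=PX_y$, and let $S^*=S(y^*)$ and $\delta^*=b-S^*$. The \emph{slack} of buyer $i$ is
\[
g_i=-y_i^*+\delta_i^*/b_i\ge0 .
\]
At most one of the two terms is nonzero, and $g_i=0$ exactly when $i$ is degenerate. Let $J=\{i:S_i^*\ge b_i/2\}$, and let $\Sigma$ be the covariance matrix of the $J$-coordinates of $X_{y^*}$. Its conditioning is measured by
\[
\lambda=\min\Big\{x^\top\Sigma x:\ \sum_{i\in J}b_ix_i^2=1\Big\}\in[0,1],
\]
with $\lambda=1$ if $J$ is empty. We allow $\lambda=0$. Our goal is the following.
\begin{center}
\fbox{\parbox{.8\textwidth}{\emph{From one observed market, estimate the law $\cJ_t$ of $\sqrt m\,(\yg-y^*)$ with the smallest possible error, for as many buyers as possible.}}}
\end{center}

\section{Bootstrapping FPPE}

\subsection{A Bootstrap for Many Buyers}

Let $\hat X^1,\dots,\hat X^t$ be the payment vectors of the items in the observed equilibrium, and let $\hat S$ be their average. Choose a threshold $\nu$ and a stepsize $a\ge1$. Define
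\[
\hat c_i=\begin{cases}\infty&\text{if }\yg_i<-\nu,\\0&\text{otherwise,}\end{cases}
\qquad
\hat d_i=\begin{cases}\infty&\text{if }b_i-\hat S_i>\nu b_i,\\0&\text{otherwise.}\end{cases}
\]
Draw independent standard normal weights $W=(W_1,\dots,W_t)$ and compute
\begin{equation}\label{eq:boot}
\zeta=\frac1t\sum_{\tau=1}^tW_\tau(\hat X^\tau-\hat S),\qquad
\ub=\frac{Y_{P_t}(\yg+\hat c,\ \hat S+\hat d+a\zeta)-\yg}{a}.
\end{equation}
Set $\ub=0$ if some budget in \eqref{eq:boot} is not positive. In the bootstrap market, clearly paced buyers have no cap and buyers with a clear leftover have no budget limit. All other buyers are made exactly degenerate before the budgets are perturbed. Let $\hat\cJ$ be the law of $\sqrt m\,\ub$ given the data, and put
\[
\rho=a\eps,\qquad \Delta=\omega(\rho)+\frac{\eps}{\sqrt{\eps+\lambda\rho}} .
\]

\begin{theorem}\label{thm:upper}
For each $\kappa$ there is $C$ with the following property. Let the market be $(\kappa,\omega)$-smooth, let $C\eps\le\nu\le1/8$, and suppose that no buyer has $0<g_i\le2\nu$. Then, with probability at least $1-C/t$,
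\[
\dP(\hat\cJ,\cJ_t)\le C\sqrt L\,\Delta .
\]
Proof in Appendix~\ref{app:main}.
\end{theorem}

In a fixed market the condition on slacks holds as soon as $\nu$ is small. This gives the conclusion of \citet[Theorem 4]{lk24} without strict complementarity and without a Hessian estimate.

\begin{corollary}\label{cor:fixed}
Fix a market satisfying \textsf{SMO}. Let $1\le a=o(\sqrt t/\log^{3/2}t)$, $\nu\to0$ and $\nu\sqrt{t/\log t}\to\infty$. Then the conditional law of $\sqrt t\,\beta^\gamma\circ\ub$ converges weakly to $\cJ_{\mathsf{FPPE}}$ in probability. Proof in Appendix~\ref{app:main}.
\end{corollary}

The choice $a=1$ has error of order $\sqrt L(\omega(\eps)+\sqrt\eps)$ for every $\lambda$. When $\lambda$ is bounded below, a longer step can do better. For $\eps\le1$ define
\[
\rho_*=\min\{\rho\ge\eps:\ \omega(\rho)\sqrt\rho\ge\eps\}.
\]
Then $\rho_*\le\eps^{2/3}\le\omega(\rho_*)$. If $\omega(r)=r^s$, then $\omega(\rho_*)=\eps^{\min\{s,\,2s/(2s+1)\}}$.

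\begin{corollary}\label{cor:adapt}
In Theorem~\ref{thm:upper} suppose that $\lambda\ge1/\kappa$. With $a=\rho_*/\eps$ the error is at most $C\sqrt L\,\omega(\rho_*)$, after enlarging $C$. The same bound holds for the following rule, which does not use $\omega$. For each draw of $W$, compute $\ub_a$ on the grid $\{1,2,4,\dots\}\cap[1,\eps^{-1/3}]$. Use the largest $a$ such that $\|\ub_a-\ub_{a'}\|\le C'\eps^{3/2}/\sqrt{a'}$ for all smaller grid points $a'$, where $C'=C'(\kappa)$ is a large constant. Proof in Appendix~\ref{app:main}.
\end{corollary}

We comment on the proof. The usual approach bounds the empirical process uniformly over a neighborhood of $y^*$, at a cost that is polynomial in $n$. We evaluate it at only a few points. This suffices because any point at which the budgets nearly balance is close to the equilibrium in every coordinate. Our points are computed from the items that are far from a tie, so they are essentially independent of the items that can change hands. This argument gives the exponent $1/4$. To go beyond it, we also hold out a random fraction $\rho$ of the items. Their noise absorbs, in distribution, the fluctuation caused by the near ties.

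\subsection{Lower Bounds and the Sharp Threshold}

An \emph{estimator} is any possibly randomized rule that maps the budgets and the sampled items to a law $\tilde\cJ$ on $\R^n$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\kappa_0\ge8$, and for each $K\ge1$ there is $c_K>0$, with the following property. Let $\omega$ be a modulus, $n\ge1/c_K$, $t\le n^K$ and $L/c_K\le m\le t/(4n)$. For every estimator and each case below, there is a $(\kappa_0,\omega)$-smooth market with these values of $n$ and $m$ for which the stated bound holds with probability at least $1/3$.
\begin{enumerate}
\item[(i)] The market has $\lambda\ge1/8$ and all $g_i\ge1/2$, and $\dP(\tilde\cJ,\cJ_t)\ge c_K\min\{1,\sqrt L\,\omega(\rho_*)\}$.
\item[(ii)] Provided $m\le c_K\eps^2t/n$: the market has all $g_i\ge1/2$, and $\dP(\tilde\cJ,\cJ_t)\ge c_K\min\{1,\sqrt{L\eps}\}$.
\item[(iii)] The market has $\lambda\ge1/8$ and no slack in $(0,c_K\eps]$, and $\dP(\tilde\cJ,\cJ_t)\ge c_K$.
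\end{enumerate}
Proof in Appendix~\ref{app:lower}.
\end{theorem}

Part (i) matches Corollary~\ref{cor:adapt}. Its markets have no degenerate buyers, so degeneracy does not affect the minimax rate. Parts (i) and (ii) together show that $a=1$ is optimal when $\lambda$ is unrestricted. Part (iii) shows that the interval of slacks excluded in Theorem~\ref{thm:upper} cannot be shortened by more than a constant factor.

\begin{corollary}\label{cor:threshold}
Fix $\kappa\ge\kappa_0$ and $\omega(r)=r$, and let $C$ be as in Theorem~\ref{thm:upper}. Consider the $(\kappa,\omega)$-smooth markets with $m=t/(4n)$, $\lambda\ge1/\kappa$ and no slack in $(0,2C\eps]$. Let $t/(n\log t)\to\infty$. An estimator of $\cJ_t$ that is uniformly consistent over these markets exists if and only if
\[
\frac{t}{n\log^{5/2}t}\to\infty ,
\]
and in that case \eqref{eq:boot} provides one.
\end{corollary}

\begin{proof}
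Here $L\asymp\log t$ and $\sqrt L\,\omega(\rho_*)=(L^{5/2}/m)^{1/3}$. Sufficiency is Corollary~\ref{cor:adapt}. If the ratio is bounded along a subsequence, then eventually $t\le n^2$ along it, and Theorem~\ref{thm:lower}(i) applies.
\end{proof}

\subsection{Confidence Regions for General FPPE}

By Theorem~\ref{thm:lower}(iii), the law $\cJ_t$ cannot be estimated when slacks are arbitrary. However, treating the doubtful buyers as degenerate can only enlarge a symmetrized error statistic. Let $\hat q$ be the conditional $(1-\alpha)$-quantile of $\max\{\|\ub(W)\|,\|\ub(-W)\|\}$.

\begin{theorem}\label{thm:band}
For each $\kappa$ there is $C$ with the following property. Let the market be $(\kappa,\omega)$-smooth, $\omega(\rho)\le1/C$, $C\eps\le\nu\le1/8$ and $C/t<\alpha<1$. Then
\[
\PP\big(|\log\beta_i^\gamma-\log\beta_i^*|\le\hat q+C\eps\Delta\ \text{ for all }i\big)\ge1-\alpha-C/t .
\]
Moreover, with probability at least $1-C/t$ we have $\hat q\le C\eps$. If all $g_i>2\nu$, then with the same probability $\hat q$ exceeds the true $(1-\alpha+C/t)$-quantile of $\|\yg-y^*\|$ by at most $C\eps\Delta$. Proof in Appendix~\ref{app:main}.
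\end{theorem}

With $a=1$ and fixed $(\kappa,\omega)$, the correction $C\eps\Delta$ is $o(\eps)$ whenever $m/L\to\infty$. Any fixed positive multiple of $\eps$ can then be used in its place. No continuity of a limiting distribution function is assumed, in contrast to \citet[Theorem 6]{lk24}.

\section{Future Directions}

We have not determined the best dependence on $\kappa$. It matters when all buyers bid almost equally on every item, since $\kappa$ then grows with $n$. Our errors are measured on the scale of the smallest budget, and a bound on each buyer's own scale would be more informative for large buyers. The rates for Hessians smoother than Lipschitz are open. Finally, our constants are not optimized, and the practical choice of $a$ and $\nu$ needs an experimental study.

\appendix

\section{Related Work}\label{app:related}

\textbf{Inference in Equilibrium Models.} \citet{lk23,lk24b} prove central limit theorems for FPPE, and \citet{lk24} add the limit law with degenerate buyers and the bootstrap. The dual potentials of semidiscrete optimal transport solve a similar program, and their limit theory and bootstrap are treated by \citet{delbarrio} and \citet{sadhu}. These distributional results keep the dimension fixed. For one fixed market, consistency with degenerate buyers can also be obtained from subsampling \citep{politis} or by the approach of \citet{fang}. Our main contribution is therefore the error bound with many buyers and its optimality.

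\textbf{Bootstrapping Nonsmooth and Constrained Estimators.} The procedure \eqref{eq:boot} combines known devices. Perturbing an estimating equation is due to \citet{pwy}. The enlarged step comes from the numerical bootstrap of \citet{hong}, and the rule for selecting it from \citet{lepski}. Classifying constraints by a threshold follows \citet{andrews}, \citet{gms} and \citet{lk24}. For a single quantile, the exponent $1/4$ and its improvement by smoothing are classical \citep{hall}. Theorem~\ref{thm:lower}(iii) is in the spirit of \citet{leeb}.

\textbf{Growing Dimension.} Sample means can be bootstrapped in very high dimension \citep{cck}. Results for quantile-type estimators typically require the dimension to be at most a fractional power of the sample size \citep{belloni,he}. We avoid this by using the order structure of FPPE. Lemma~\ref{lem:stab} quantifies the monotonicity found by \citet{conitzer}, and its linear version belongs to the least-element theory of complementarity problems \citep{cottle}. Leaving out near ties plays the role that leave-one-out arguments play in ranking models \citep{gao}.

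\section{Proofs}

In Appendices~\ref{app:comp}--\ref{app:main}, implied constants depend only on $\kappa$, and ``whp'' means with probability $1-O(t^{-2})$. We assume $C\eps\le\nu\le1/8$ and $\omega(\rho)\le1/C$ for a large $C$. If the latter fails, Theorem~\ref{thm:upper} is trivial because $\dP\le1$. In particular $\eps\le\rho\le1/C$. Write
\[
X=X_{y^*},\qquad\xi(y)=(P_t-P)X_y,\qquad\cH=\nabla^2R(y^*),\qquad
\Delta_0=\rho+\frac{\eps}{\sqrt{\eps+\lambda\rho}}\le\Delta .
\]
Note that $\eps/\sqrt\rho\lesssim\Delta_0$. We enlarge the probability space when a coupling requires it.

\subsection{Comparison Principles}\label{app:comp}

\begin{lemma}\label{lem:stab}
Let $y$ be an equilibrium for $(Q,c,d)$, let $\sigma$ be a spend vector at a point $w$, and let $\eta\ge0$.
\begin{enumerate}
\item[(i)] If $w\le c+\eta$ and $\sigma\le e^\eta d$, then $w\le y+\eta$.
\item[(ii)] If each $i$ has $w_i\ge c_i-\eta$ or $\sigma_i\ge e^{-\eta}d_i$, then $w\ge y-\eta$.
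\end{enumerate}
In particular, $Y_Q(c,d)$ is unique and nondecreasing in $(c,d)$.
\end{lemma}

\begin{proof}
Let $\sigma'$ be the equilibrium spend. Let $\mu=\max_i(w_i-y_i)$, attained on the set $A$. Consider an item of positive price on which a member of $A$ is a highest bidder at $y$. At $w$, all its highest bidders are in $A$ and its price is multiplied by $e^\mu$. Hence $\sum_A\sigma_i\ge e^\mu\sum_A\sigma_i'$. If $\mu>\eta$ in (i), then $y_i<c_i$ and so $\sigma'_i=d_i$ on $A$, which contradicts $\sigma\le e^\eta d$.

For (ii), suppose that $\mu=\max_i(y_i-w_i)>\eta$, attained on $A$. Then $w_i<c_i-\eta$ on $A$. Exchanging the two points gives $\sum_Ad_i\ge e^\mu\sum_A\sigma_i\ge e^{\mu-\eta}\sum_Ad_i$, where the $d_i$ are finite and positive. This is a contradiction.
\end{proof}

We next linearize the market. The spend $S_i$ is nonincreasing in $y_j$ for $j\ne i$, and $S(y+r)=e^rS(y)$ for scalar $r$. So $\cH$ has nonpositive off-diagonal entries and row sums $S_i^*$. In particular $\cH_{JJ}$ is strictly diagonally dominant and positive definite.

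Let $c,d\in(-\infty,\infty]^J$ with $\min(c_i,d_i)<\infty$. Call $u\in\R^n$ \emph{feasible} if it vanishes off $J$ and satisfies $u_i\le c_i$ and $(\cH u)_i\le d_i$ on $J$. There is a feasible point $\Lambda(c,d)$ at which one of the two inequalities is tight for every $i\in J$. Indeed, minimize $\frac12u^\top\cH u-\sum_{d_i<\infty}d_iu_i$ over $u$ vanishing off $J$ with $u_J\le c$ and $u_i=c_i$ when $d_i=\infty$. For $\eta\ge0$,
\begin{equation}\label{eq:lin}
w\text{ feasible for }(c,\,d+\eta b/2)\quad\Longrightarrow\quad w\le\Lambda(c,d)+\eta .
\end{equation}
To see this, let $u=\Lambda(c,d)$ and suppose that $w-u$ has maximum $\mu>\eta$ at $i$. Then $i\in J$ and $u_i<c_i$, so $(\cH u)_i=d_i$. But $(\cH(w-u))_i\ge\mu S_i^*>\eta b_i/2$, a contradiction. Thus $\Lambda(c,d)$ is the greatest feasible point, and it is monotone in $(c,d)$.

For $0\le\vartheta\le1/4$, let $c_i^\vartheta=\infty$ if $y_i^*<-\vartheta$, and $d_i^\vartheta=\infty$ if $\delta_i^*>\vartheta b_i$. All other entries of $c^\vartheta$ and $d^\vartheta$ are zero. Restricting the arguments to $J$, define
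\[
\psi(z)=\Lambda(-y^*,\delta^*+z),\qquad\phi_\vartheta(z)=\Lambda(c^\vartheta,d^\vartheta+z).
\]
Both maps vanish at $0$. By \eqref{eq:lin} they are $2$-Lipschitz from $\|\cdot\|_b$ on $\R^J$ to $\|\cdot\|$. The map $\phi_\vartheta$ is positively homogeneous, and it is linear if all $g_i>\vartheta$.

\begin{lemma}\label{lem:cone}
If $\|z\|_b\le\vartheta/(4\kappa)$, then $\phi_\vartheta(z)\le\psi(z)\le-\phi_\vartheta(-z)$. If also no slack lies in $(0,\vartheta]$, then $\psi(z)=\phi_0(z)$.
\end{lemma}

\begin{proof}
The point $u=\phi_\vartheta(z)$ has $\|u\|\le\vartheta$ and $|(\cH u)_i-z_i|\le\vartheta b_i$ on $J$. So it satisfies the constraints of $\psi(z)$ that $\phi_\vartheta$ drops. It satisfies the others because $-y^*\ge0$ and $\delta^*\ge0$. Hence $u\le\psi(z)$.

Similarly, $w=\psi(z)+\phi_\vartheta(-z)$ has $\|w\|\le\vartheta$ and $\|\cH w\|_b\le\vartheta$. These bounds give the dropped constraints of $\psi(0)$, and adding the inequalities of the two summands gives the others. So $w\le\psi(0)=0$. Finally, $\psi\le\phi_0$ by monotonicity, and $\phi_\vartheta=\phi_0$ if no slack lies in $(0,\vartheta]$.
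\end{proof}

\begin{lemma}\label{lem:test}
Let $y=y^*+\psi(-z)$, where $\|z\|_b\lesssim\eps$ and $\|\xi(y)\|_b\lesssim\eps$. Then
\[
\|\yg-y\|\lesssim\|\xi(y)-z\|_b+\omega(\eps)\|z\|_b .
\]
\end{lemma}

\begin{proof}
Let $\eta\lesssim\eps$ be the right-hand side. By smoothness,
\[
P_tX_y=S^*+\cH\psi(-z)+z+O(\eta b).
\]
We have $y\le0$. For $i\in J$, the main term is at most $b_i$, with equality unless $y_i=0$. For $i\notin J$, we have $y_i=0$ and the spend is at most $b_i/2+O(\eps b_i)\le b_i$. Apply Lemma~\ref{lem:stab}.
\end{proof}

\subsection{Stochastic Equicontinuity without Uniformity}

Let $T(y,r)$ be the set of items whose two highest bids at $y$ are positive and within a factor $e^r$. Define a vector function $M_{y,r}$ as follows. Its $i$th coordinate is the bid $e^{y_i}v_i$ if that bid is positive and within a factor $e^r$ of the highest competing bid, and is zero otherwise. It vanishes off $T(y,r)$. Note that $T(y',r)\subset T(y,r+2\|y'-y\|)$.

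\begin{lemma}\label{lem:ties}
Let $r>0$ and $\|y-y^*\|+2r\le1/\kappa$. Then $\|PM_{y,r}\|_b\lesssim r$. Let $X'$ be any payment vector at a point $y'$ with $\|y'-y\|\le r/2$. Then $X'=e^{y'-y}\circ X_y$ off $T(y,r)$, and $X'\le2M_{y,r}$ on $T(y,r)$. Consequently, for all $x\in\R^n$,
\begin{equation}\label{eq:point}
|X'-X_y|\le rX_y+2M_{y,r},\qquad
|(x^\top X')^2-(x^\top X_y)^2|\lesssim\sum_ix_i^2\,(rX_y+M_{y,r})_i .
\end{equation}
\end{lemma}

\begin{proof}
Buyer $i$ wins the items counted in $(M_{y,r})_i$ at $y+2re_i$ and loses them at $y-2re_i$. Since $S\le2b$ on the ball,
\[
(PM_{y,r})_i\le e^{-2r}S_i(y+2re_i)-e^{2r}S_i(y-2re_i)\lesssim rb_i .
\]
Ratios of bids change by at most a factor $e^r$ between $y$ and $y'$. So off $T(y,r)$ the winner of a positively priced item does not change. On $T(y,r)$, a winner at $y'$ has a bid at $y$ within a factor $e^r$ of her highest competitor. This proves the claims about $X'$ and the first bound in \eqref{eq:point}. For the second bound, note that off $T(y,r)$ only one coordinate is nonzero. On $T(y,r)$ use $(x^\top X')^2\le(\sum_iX'_i)\sum_ix_i^2X_i'$, and likewise for $X_y$.
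\end{proof}

Attach to each item an independent mark $U$, uniform on $[0,1]$, and let $P$ also denote the law of a marked item. We say that an object is \emph{determined outside} a set if it is a measurable function of the unordered sampled items outside that set and of randomness independent of the sample.

\begin{lemma}\label{lem:bern}
Let $N$ be a fixed set of marked items and let $r\ge\eps^2$.
\begin{enumerate}
\item[(i)] Let $N'\subset N$ be determined outside $N$. Let $f$ be a vector function that is determined outside $N'$, vanishes off $N'$, and satisfies $\|f\|\lesssim1$ and $\|P|f|\|_b\lesssim r$. Then whp $\|(P_t-P)f\|_b\lesssim\eps\sqrt r$.
\item[(ii)] Let $y,y',r$ be as in Lemma~\ref{lem:ties}, with $T=T(y,r)\subset N$. Suppose $y$ is determined outside $N$ and $y'$ is determined outside $T$. Then whp
\[
\|(P_t-P)(X_y\one_T)\|_b\lesssim\eps\sqrt r,\qquad
\|\xi(y')-\xi(y)\|_b\lesssim\eps\sqrt r+r\|\xi(y)\|_b .
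\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace the sample by a Poisson process of intensity $tP$, keeping the weight $1/t$ per point. Put $N'=\emptyset$ or $f=0$ on configurations for which they are not defined. Reveal the points outside $N$, and then those in $N\setminus N'$. Now $f$ is fixed, and the points in $N'$ are still Poisson with intensity $tP$. Bernstein's inequality gives
\[
|(P_t-P)f_i|\lesssim\sqrt{rb_iL/t}+L/t\lesssim b_i\eps\sqrt r
\]
for all $i$, except with probability $2ne^{-3L}$. Conditioning on the total count being $t$ recovers the i.i.d.\ sample and multiplies this probability by at most $e\sqrt t$.

(ii) By Lemma~\ref{lem:ties}, part (i) applies to $X_y\one_T$ and to $X_{y'}\one_T$. It remains to use
\[
\xi(y')-\xi(y)=(e^{y'-y}-1)\circ\big(\xi(y)-(P_t-P)(X_y\one_T)\big)+(P_t-P)\big((X_{y'}-X_y)\one_T\big).\qedhere
\]
\end{proof}

Part (i) covers deterministic $f$ by taking $N'=N$ to be everything. In particular $\|\xi(y^*)\|_b\lesssim\eps$ whp.

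\paragraph{The pilot point.}
Since $0\le X\le1$ and $PX\le b$, there is an absolute constant $K_0\ge1$ such that $\|(P_t-P)(X\one_E)\|_b\le K_0\eps$ whp for each fixed set $E$, and $\|G\|_b\le K_0\eps$ whp for $G\sim\cN(0,\Sigma/t)$. From now on let
\[
N=T(y^*,8K_0\rho)\cup\{U\le\rho\},\qquad z^1=(P_t-P)(X\one_{N^c}).
\]
Reset $z^1$ to zero in the unlikely event that $\|z^1\|_b>K_0\eps$. Define
\[
y^1=y^*+\psi(-z^1),\qquad\Xi=\|z^1\|_b+\eps\sqrt\rho\lesssim\eps .
\]
These are determined outside $N$, and $\|y^1-y^*\|\le2K_0\eps$. Hence $T(y^1,r)\subset N$ for all $r\le\rho$.

Lemma~\ref{lem:ties} gives $\|P(X\one_N)\|_b\lesssim\rho$, so $\|\xi(y^*)-z^1\|_b\lesssim\eps\sqrt\rho$ whp. Let $w$ be any given point that is determined outside $N$ and has $\|w-y^*\|\le4K_0\rho$. Lemma~\ref{lem:bern}(ii) with $y=y^*$ shows that whp
\begin{equation}\label{eq:noise}
\|\xi(w)-z^1\|_b\lesssim\eps\sqrt\rho .
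\end{equation}
Take $w=y^1$ and apply Lemma~\ref{lem:test}. For some $C_1=C_1(\kappa)\ge1$, whp
\begin{equation}\label{eq:pilot}
\|\yg-y^1\|\le\eta_1:=C_1\big(\eps\sqrt\rho+\omega(\eps)\Xi\big)\le\eps/2 .
\end{equation}

\subsection{Gaussian Couplings}

We use the theorem of \citet{kmt}. It couples the empirical distribution function $F_k$ of $k$ uniform variables with a Brownian bridge $\mathbb B$ so that, for an absolute constant $C_0$ and all $x>0$,
\[
\PP\Big(\sup_u|k(F_k(u)-u)-\sqrt k\,\mathbb B(u)|>C_0\log k+x\Big)\le C_0e^{-x/C_0}.
\]

\begin{lemma}\label{lem:kmt}
Let $f$ be a random vector with entries in $[0,3]$. Suppose that events $E_0,\dots,E_n$ partition the sample space, that $f$ is constant on $E_0$, and that on $E_i$ only its $i$th coordinate can be nonzero. Then the centered sum of $k\le t$ independent copies of $f$ can be coupled with $\cN(0,k\Cov f)$ so that whp they are within $O(L)$ in $\|\cdot\|$.
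\end{lemma}

\begin{proof}
Represent $f$ as a function of one uniform variable, with each $E_i$ an interval and $f_i$ monotone on $E_i$. Every coordinate then has total variation at most $12$. Take the Gaussian vector $\sqrt k\int f\,d\mathbb B$ and integrate by parts.
\end{proof}

Let $D=\operatorname{diag}(b_J)$, and call $x\in\R^J$ a \emph{unit vector} if $x^\top Dx=1$. Since $\sum_Jb_i\le2\sum_iS_i^*\le2$, unit vectors satisfy
\begin{equation}\label{eq:unit}
|x^\top z|\le\sqrt2\,\|z\|_b .
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $\Sigma_1,\Sigma_2$ be covariance matrices with $|x^\top(\Sigma_1-\Sigma_2)x|\le\eta$ and $x^\top\Sigma_1x\ge\mu\ge0$ for all unit vectors $x$. Put $A_j=D^{-1/2}\Sigma_jD^{-1/2}$ and $G_j=t^{-1/2}D^{1/2}A_j^{1/2}Z$, with $Z$ standard normal. Then $G_j\sim\cN(0,\Sigma_j/t)$, and whp $\|G_1-G_2\|_b\lesssim\eps\eta/\sqrt{\eta+\mu}$.
\end{lemma}

\begin{proof}
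Let $r$ be an eigenvalue of $A_1^{1/2}-A_2^{1/2}$ of largest modulus, with an eigenvector $x$ of Euclidean length one. Then
\[
\eta\ge|x^\top(A_1-A_2)x|=|r|\,x^\top(A_1^{1/2}+A_2^{1/2})x\ge|r|\max\{|r|,\sqrt\mu\}.
\]
So $|r|\lesssim\eta/\sqrt{\eta+\mu}$. The $i$th coordinate of $G_1-G_2$ has variance at most $r^2b_i/t$, and a union bound finishes the proof.
\end{proof}

\subsection{The Sampling Distribution}

\begin{proposition}\label{prop:sample}
There is $G\sim\cN(0,\Sigma/t)$ such that whp $\|\yg-y^*-\psi(G)\|\lesssim\eps\Delta_0+\omega(\rho)\Xi$.
\end{proposition}

\begin{proof}
\emph{Step 1. Expansion around the pilot.} For $\eps^2\le r\le\rho$, let $T=T(y^1,r)$ and $z^2=(P_t-P)(X_{y^1}\one_{T^c})$. By Lemma~\ref{lem:bern}(ii) and \eqref{eq:noise}, whp
\[
\|z^2-\xi(y^1)\|_b\lesssim\eps\sqrt r,\qquad\|z^2-z^1\|_b\le C_2\eps\sqrt\rho,
\]
where $C_2\ge1$ does not depend on $r$. Choose $r=4C_2\eps\sqrt\rho$, which lies in $[\eps^2,\rho]$. Reset $z^2$ to $z^1$ if the second bound fails.

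The point $y^2=y^*+\psi(-z^2)$ is determined outside $T$ and lies within $r/2$ of $y^1$. So Lemma~\ref{lem:bern}(ii) gives $\|\xi(y^2)-z^2\|_b\lesssim\eps\sqrt r$ whp. Also $\sqrt r\lesssim(\rho\cdot\eps/\sqrt\rho)^{1/2}\lesssim\Delta_0$. By Lemma~\ref{lem:test} and the Lipschitz property of $\psi$, whp
\begin{equation}\label{eq:bahadur}
\|\yg-y^*-\psi(-\xi(y^1))\|\lesssim\eps\Delta_0+\omega(\eps)\Xi .
\end{equation}
It remains to couple $\xi(y^1)$ with $\cN(0,\Sigma/t)$ up to $O(\eps\Delta_0)$ in $\|\cdot\|_b$. From here on, vectors are restricted to $J$.

\emph{Step 2. Two Gaussian approximations.} Let $\pi=P(N)\ge\rho$ and $\hat\pi=P_t(N)$. Bernstein's inequality gives $|\hat\pi/\pi-1|\lesssim\eps/\sqrt\rho$ whp. Write $P_N$ and $\Cov_N$ for the mean and covariance given $N$. Put
\[
f=X\one_{N^c}+(P_NX)\one_N,\qquad V=P_t\big[(X_{y^1}-P_NX_{y^1})\one_N\big].
\]
When $z^1$ has not been reset,
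\[
\xi(y^1)=(P_t-P)f+V+(e^{y^1-y^*}-1)\circ z^1+(\hat\pi/\pi-1)\,P[(X_{y^1}-X)\one_N].
\]
By \eqref{eq:point}, $\|P|X_{y^1}-X|\|_b\lesssim\eps$. So the last two terms are $O(\eps^2/\sqrt\rho)$ in $\|\cdot\|_b$.

Let $\mathcal F$ record which sample indices fall in $N$, together with the items outside $N$. Lemma~\ref{lem:kmt} couples $(P_t-P)f$ with $G^1\sim\cN(0,\Cov(f)/t)$ up to $O(\eps^2)$ in $\|\cdot\|_b$. We may construct $G^1$ from $\mathcal F$ and independent randomness. Given $(\mathcal F,G^1)$, the point $y^1$ is fixed and the items in $N$ are i.i.d.\ with law $P_N$. A second, conditional use of Lemma~\ref{lem:kmt} couples $V$ with $G^2\sim\cN(0,\hat\pi\Cov_N(X_{y^1})/t)$ up to $O(\eps^2)$.

\emph{Step 3. Removing the pilot from the covariance.} For a unit vector $x$ and $Y\in\{X,X_{y^1}\}$,
\[
\pi\,x^\top\Cov_N(Y)\,x=P[(x^\top Y)^2\one_N]-\pi^{-1}\big(P[x^\top Y\one_N]\big)^2 .
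\]
By Lemma~\ref{lem:ties} and \eqref{eq:unit}, each of the two expectations is $O(\rho)$ and changes by $O(\eps)$ between the two choices of $Y$. Since $\pi\ge\rho$, the quadratic form changes by $O(\eps)$. Multiplying it by $\hat\pi/\pi$ changes it by $O(\eps\sqrt\rho)$. On the other hand, $N$ contains $\{U\le\rho\}$, and therefore
\[
\pi\,x^\top\Cov_N(X)\,x=\min_{r\in\R}P[(x^\top X-r)^2\one_N]\ge\rho\,x^\top\Sigma x\ge\lambda\rho .
\]
Apply Lemma~\ref{lem:gauss} conditionally on $(\mathcal F,G^1)$. It couples $G^2$, up to $O(\eps^2/\sqrt{\eps+\lambda\rho})$, with $G^3\sim\cN(0,\pi\Cov_N(X)/t)$. This conditional law is deterministic, so $G^3$ is independent of $G^1$. The law of total variance gives $\Cov(f)+\pi\Cov_N(X)=\Sigma$. Take $G=-(G^1+G^3)$ and use \eqref{eq:bahadur}.
\end{proof}

\subsection{The Bootstrap Distribution}

\begin{proposition}\label{prop:boot}
There is $G\sim\cN(0,\Sigma/t)$, independent of the data, such that whp
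\[
\phi_{2\nu}(G)-\mathcal E\le\ub\le\phi_{\nu/2}(G)+\mathcal E,\qquad
\mathcal E\lesssim\eps\Delta_0+\omega(\rho)(\Xi+\|G\|_b).
\]
The vector $G$ does not depend on $a$. The same bounds hold for $\ub(-W)$ with $-G$ in place of $G$.
\end{proposition}

\begin{proof}
\emph{Step 1. The noise.} By \eqref{eq:pilot}, whp $\|\yg-y^*\|\le3K_0\eps$. Apply \eqref{eq:point} to each sampled item, with $y=y^*$ and $r=6K_0\eps$. Lemmas~\ref{lem:ties} and~\ref{lem:bern} give $\|P_t(rX+M_{y^*,r})\|_b\lesssim\eps$ and $\|(P_t-P)(X\circ X)\|_b\lesssim\eps$ whp. Since $(x^\top X)^2=\sum_ix_i^2X_i^2$, it follows that for all unit vectors $x$,
\[
\|\hat S-S^*\|_b\lesssim\eps,\qquad\Big|\frac1t\sum_\tau(x^\top\hat X^\tau)^2-P(x^\top X)^2\Big|\lesssim\eps .
\]
Given the data, $\zeta_J\sim\cN(0,\hat\Sigma/t)$, where $\hat\Sigma$ is the sample covariance of the $\hat X^\tau_J$. The last display and \eqref{eq:unit} show that $|x^\top(\hat\Sigma-\Sigma)x|\lesssim\eps$. Represent $\zeta_J$ as in Lemma~\ref{lem:gauss}, with $Z$ independent of the marked sample, and let $G$ be the corresponding vector for $\Sigma$. Then whp $\|\zeta_J-G\|_b\lesssim\eps^2/\sqrt{\eps+\lambda}\le\eps\Delta_0$.

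\emph{Step 2. The classification.} Since $\nu\ge C\eps$, Step 1 gives $c^{2\nu}\le\hat c\le c^{\nu/2}$ and $d^{2\nu}\le\hat d\le d^{\nu/2}$ whp. For $\vartheta\in\{\nu/2,2\nu\}$ put
\[
Y^\vartheta=Y_{P_t}(\yg+c^\vartheta,\ \hat S+d^\vartheta+a\zeta).
\]
Whp these equilibria and the one in \eqref{eq:boot} exist. Indeed, finite budgets occur only for buyers in $J$ and are at least $3b_i/4-O(\rho b_i)\ge b_i/2$, while buyers without a cap have $\hat S_i>0$. By monotonicity, the equilibrium in \eqref{eq:boot} lies between $Y^{2\nu}$ and $Y^{\nu/2}$. So it suffices to approximate each $Y^\vartheta$.

\emph{Step 3. A test point.} Let $u=\phi_\vartheta(G)$ and $w=y^1+au$. In the unlikely event that $\|G\|_b>K_0\eps$, take $w=y^1$ instead. Then $w$ is determined outside $N$ and $\|w-y^*\|\le4K_0\rho$. By \eqref{eq:noise} at $w$ and at $y^1$, and by smoothness, whp
\[
\|P_tX_w-P_tX_{y^1}-a\cH u\|_b\lesssim\eps\sqrt\rho+a\,\omega(\rho)\|G\|_b .
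\]
The function $M_{y^1,2\eta_1}$ is determined outside $N$ and vanishes off $N$. By Lemmas~\ref{lem:ties} and~\ref{lem:bern}(i), whp $\|P_tM_{y^1,2\eta_1}\|_b\lesssim\eta_1+\eps\sqrt\rho\lesssim\eta_1$. Hence \eqref{eq:pilot} and \eqref{eq:point} give $\|\hat S-P_tX_{y^1}\|_b\lesssim\eta_1$. Put
\[
\eta=\eta_1+a\,\omega(\rho)\|G\|_b+a\|\zeta_J-G\|_b\lesssim\rho .
\]
We have shown that $P_tX_w=\hat S+a\cH u+O(\eta b)$ and $w=\yg+au+O(\eta)$.

For $i\in J$ we have $u_i\le c_i^\vartheta$ and $(\cH u)_i\le d_i^\vartheta+G_i$, and one of these is tight. For $i\notin J$ we have $u_i=c_i^\vartheta=0$ and $d_i^\vartheta=\infty$. So $w$ satisfies both hypotheses of Lemma~\ref{lem:stab} for $Y^\vartheta$, with tolerance $O(\eta)$. Therefore
\[
\|(Y^\vartheta-\yg)/a-\phi_\vartheta(G)\|\lesssim\eta/a .
\]
This is the claimed bound, because $a\ge1$ and $\eps\sqrt\rho/a=\eps^2/\sqrt\rho\lesssim\eps\Delta_0$. The argument applies equally to $(-\zeta,-G)$.
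\end{proof}

\subsection{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:band} and Corollaries~\ref{cor:fixed} and~\ref{cor:adapt}}\label{app:main}

Whp the errors in both propositions are $O(\eps\Delta)$, and $\|G\|_b\le\nu/(8\kappa)$. By Markov's inequality, an event that holds whp has conditional probability at least $1-1/t$ given the data, except for a set of data of probability $O(1/t)$. We call the remaining data \emph{good}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The condition on slacks gives $\phi_{2\nu}=\phi_{\nu/2}=\phi_0$, and Lemma~\ref{lem:cone} gives $\psi(G)=\phi_0(G)$ whp. By Proposition~\ref{prop:sample}, $\cJ_t$ is within $O(\sqrt m\,\eps\Delta+1/t)$ of the law of $\sqrt m\,\phi_0(G)$. By Proposition~\ref{prop:boot}, so is $\hat\cJ$ for good data. Finally, $\sqrt m\,\eps=\sqrt L$ and $1/t\le\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
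Here $m\asymp t$ and $\rho L\to0$. The standing assumptions and the condition on slacks hold for large $t$. We have $\eps\Delta_0\le\eps(\rho+\sqrt\eps)=o(t^{-1/2})$ and $\omega(\rho)\to0$. Since $n$ is fixed, Chebyshev's inequality gives $\Xi+\|G\|_b=O_p(t^{-1/2})$. So $\sqrt t(\yg-y^*)$ and $\sqrt t\,\ub$ are both of the form $\phi_0(\sqrt t\,G)+o_p(1)$. In the second case $G$ is independent of the data. By the delta method, $\cJ_{\mathsf{FPPE}}$ is the law of $\beta^*\circ\phi_0(\sqrt t\,G)$, which does not depend on $t$. The claim follows because $\beta^\gamma\to\beta^*$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adapt}]
The first claim follows from $\eps/\sqrt{\rho_*}\le\omega(\rho_*)$. For the second, we may assume $\omega(\rho_*)\le1/C$. Let $a_*$ be the largest grid point not exceeding $\rho_*/\eps$, and let $\hat a$ be the selected point.

If $a_*>1$, every grid point $a\le a_*$ has $\omega(a\eps)\le\sqrt{\eps/a}$. Proposition~\ref{prop:boot} then gives $\|\ub_a-\phi_0(G)\|\lesssim\eps^{3/2}/\sqrt a$ for all of them, except with probability $O(Lt^{-2})$. On this event $\hat a\ge a_*$ if $C'$ is large. The inequality $\hat a\ge a_*$ is trivial if $a_*=1$. Hence
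\[
\|\ub_{\hat a}-\phi_0(G)\|\le C'\eps^{3/2}/\sqrt{a_*}+\|\ub_{a_*}-\phi_0(G)\|\lesssim\eps\,\omega(\rho_*).
\]
Conclude as in Theorem~\ref{thm:upper}, now with conditional failure probability $L/t\le\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Let $\Phi(G)$ be the largest coordinate of the two vectors $-\phi_{\nu/2}(G)$ and $-\phi_{\nu/2}(-G)$. Let $q$ be its $(1-\alpha-1/t)$-quantile, which is deterministic. (If this level is not positive, the coverage claim is trivial.) Lemma~\ref{lem:cone} and Proposition~\ref{prop:sample} give $\|\yg-y^*\|\le\Phi(G)+O(\eps\Delta)$ whp. So $\|\yg-y^*\|\le q+O(\eps\Delta)$ with probability at least $1-\alpha-O(1/t)$.

The upper bound in Proposition~\ref{prop:boot} gives $\max_\pm\|\ub(\pm W)\|\ge\Phi(G)-O(\eps\Delta)$ whp. Thus $\hat q\ge q-O(\eps\Delta)$ for good data, which proves coverage. Both bounds together give $\|\ub(\pm W)\|\lesssim\eps$ whp, so $\hat q\lesssim\eps$ for good data. If all $g_i>2\nu$, then $\phi_0$ is linear. In that case the bootstrap statistic and $\|\yg-y^*\|$ are each within $O(\eps\Delta)$ of a copy of $\|\phi_0(G)\|$ whp, and the last claim follows.
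\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We choose small constants $c_0$, then $c_1$, then $c_K$, each depending on $K$ and on the earlier ones. So $n$ is as large, and $\eps$ as small, as we need. Note that $\log n\le L\le(K+1)\log n$. In this section $b$ denotes the number $m/t$.

\paragraph{Reduction to separation.}
Each construction has $k\ge(n-1)/2$ equally likely blocks of items and a parameter $\theta\in\{0,1\}^k$. An item of block $i$ has law $Q_{\theta_i}$. We describe the unconditional measure of the valuable items of a block. The rest of its mass $1/k$ consists of items with $v=0$. We may reveal the block labels to the estimator. Write $\cJ_t^\theta$ for the sampling law. We will verify two properties.
\begin{enumerate}
\item[(A)] $1-\int\sqrt{dQ_0\,dQ_1}\le C_0c_0^2\,kb\,\eps^2$, with $C_0$ absolute.
\item[(B)] If $\theta_i=0$ and $\theta_i'=1$ on a set $B$ of $\lceil n^{c_1}\rceil$ blocks, then $\dP(\cJ_t^\theta,\cJ_t^{\theta'})\ge r$.
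\end{enumerate}
We claim that they force an error of at least $r/2$, with probability at least $1/3$, for some $\theta$.

Draw $\theta$ uniformly, then the data, and then an independent $\theta'$ from the posterior. The block sizes $t_i$ are independent of $\theta$. Given them, the pairs $(\theta_i,\theta_i')$ are independent. Let $p_0,p_1$ be the two likelihoods of the data in block $i$. If $t_i\le2t/k$, then Cauchy--Schwarz and (A) give
\[
\PP(\theta_i=0,\theta'_i=1\mid t_i)=\frac12\int\frac{p_0p_1}{p_0+p_1}\ge\frac14\Big(\int\sqrt{p_0p_1}\Big)^2\ge\frac14e^{-8C_0c_0^2L}\ge\frac1{4\sqrt n}.
\]
At least half of the blocks have $t_i\le2t/k$. So for $c_1\le1/4$, a set $B$ as in (B) exists with probability at least $2/3$. On that event $\tilde\cJ$ is at distance at least $r/2$ from $\cJ_t^\theta$ or from $\cJ_t^{\theta'}$. The pairs $(\theta,\text{data})$ and $(\theta',\text{data})$ have the same law, which proves the claim.

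\paragraph{The markets for (i) and (iii).}
Let $k=n-1$. Buyers $1,\dots,k$ have budget $b$. Buyer $n$ has budget $2$, so she is never paced and is not in $J$. Block $i$ has items indexed by $x\in[-\frac12,\frac12]$, with measure $4bf_{\theta_i}(x)\,dx$ for a probability density $f_{\theta_i}$. This is possible since $4kb\le1$. Buyer $n$ values such an item at $e^x/2$. Buyer $i$ values it at $1$ in (i) and at $1/2$ in (iii). All other values are zero.

Write the bid of buyer $i$ as $e^z/2$, and let $F_j$ be the distribution function of $f_j$. If $\theta_i=j$, her spend is $2be^zF_j(z-y_n)$. Let $z_j$ be her equilibrium value of $z$. In (i) it solves $e^zF_j(z)=1/2$.

Fix an even Lipschitz function $\chi$ supported in $[-3,3]$, with $\chi=1$ on $[-1,1]$ and $\int\chi=0$. Fix an odd Lipschitz function $\chi_0$ supported in $\{\frac14\le|x|\le\frac12\}$, with $\int_{-1/2}^0\chi_0=1$.

For (i), let $A=c_0\omega(\rho_*)$, $h=c_0\rho_*$ and $f_1(x)=1+A\chi(x/h)$. Then $z_1=0$. There are two cases.
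\begin{itemize}
\item If $\rho_*>\eps$, take $f_0=1$, so that $z_0=0$. Here $\int(f_0-f_1)^2=O(A^2h)=O(c_0^3\eps^2)$.
\item If $\rho_*=\eps$, take $f_0=f_1+(\frac12e^{4h}-\frac12+4h)\chi_0$. Then $z_0=-4h$, which lies outside the bump. Here $\int(f_0-f_1)^2=O(c_0^2\eps^2)$.
\end{itemize}
In both cases $f_0=1$ on $[z_0-h,z_0]$ and $f_1=1+A$ on $[z_1-h,z_1]$.

For (iii), let $f_0=1$ and $f_1=1-c_0\eps\chi_0$, and put $A=1$. The cap is now $z\le0$, so $z_0=z_1=0$. The slack of buyer $i$ is $2c_0\eps\theta_i$.

All these densities lie in $[\frac12,\frac32]$, so (A) holds. Concavity of $\omega$ gives $|f_j(x)-f_j(x')|=O(\omega(|x-x'|))$, with an absolute constant. The only nonzero off-diagonal Hessian entries are $\partial_{in}R=-2be^zf_{\theta_i}(z-y_n)$ and their transposes, and the row sums are the spends. Hence the markets are $(\kappa_0,\omega)$-smooth for an absolute $\kappa_0$. The matrix $D^{-1/2}\Sigma D^{-1/2}$ is a diagonal matrix with entries $\frac12+O(\eps)$, minus a rank-one matrix of norm at most $kb\le\frac14$. So $\lambda\ge1/8$. Finally $g_n\ge1/2$, and in (i) the other slacks are $\log2+O(\eps)$.

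\paragraph{Separation for (i) and (iii).}
Put $H_j(x)=\frac12e^{x-z_j}-F_j(z_j-x)$. In every case, for $0<x\le c_0\eps$,
\begin{equation}\label{eq:slopes}
H_0(x)\le\tfrac32x+O(\eps^2),\qquad H_1(x)\ge(\tfrac32+A)x-O(\eps^2).
\end{equation}
Suppose the parameter equals $j$ on $B$. Let $N_i$ count the sampled valuable items of block $i$ with index below $z_j-x$. We have $y_i^*-\yg_i>x$ exactly when these items cost more than $b$ at the bid $e^{z_j-x}/2$. That is,
\[
\{y_i^*-\yg_i>x\}=\{N_i-\E N_i>4mH_j(x)\}.
\]
The counts $(N_i)_{i\in B}$ are multinomial, with a common cell probability $2b(1+O(\eps))$. Lemmas~\ref{lem:kmt} and~\ref{lem:gauss}, applied to the coordinates in $B$, couple the centered counts up to $O(L)$ with $\sqrt{2m}\,Z$, where $Z\sim\cN(0,I-2b\one\one^\top)$.

Let $\Gamma=\max_BZ_i/\sqrt8$ and $\mu=\E\Gamma$. The differences $Z_i-Z_{i'}$ have the same variances as for independent standard normals. So the Sudakov--Fernique inequality gives $\mu\asymp\sqrt{\log|B|}$, and our choice of constants gives $2\le\mu\le c_0\sqrt L$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}\Gamma\le1/8$.

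The statistic $V=\sqrt m\max_B(y_i^*-\yg_i)$ is a $1$-Lipschitz function of $\sqrt m(\yg-y^*)$. By \eqref{eq:slopes}, there is $\eta=O(\sqrt L\,\eps)$ such that for $0<w\le c_0\sqrt L$,
\begin{align*}
\PP_\theta(V>w)&\ge\PP\big(\Gamma>\tfrac32w+\eta\big)-O(1/t),\\
\PP_{\theta'}(V>w)&\le\PP\big(\Gamma>(\tfrac32+A)w-\eta\big)+O(1/t).
\end{align*}
Let $\ell=A\mu/6$ and $r=\min\{1,\ell\}/8$. Since $A\ge c_0\eps^{2/3}$, we have $\eta\le\ell/8$, and the $O(1/t)$ terms are less than $r/2$.

By Chebyshev's inequality, $|\Gamma-\mu|\le\frac12$ with probability at least $\frac12$. Cover this range by $\lceil1/\ell\rceil$ intervals of length $\ell$. We obtain $u$ with $|u-\mu|\le\frac12$ and $\PP(u<\Gamma\le u+\ell)\ge2r$. Define $w$ by $\frac32(w+r)+\eta=u$. Then $\mu/3\le w<w+r\le\mu$, so $Aw\ge2\ell$ and $(\frac32+A)w-\eta\ge u+\ell$. Consequently
\[
\PP_\theta(V>w+r)-\PP_{\theta'}(V>w)>r .
\]
This proves (B) with $r\asymp\min\{1,A\sqrt L\}$, and with it parts (i) and (iii).

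\paragraph{The markets for (ii).}
Let $k=\lfloor n/2\rfloor$ and $h=c_0\eps$. Block $i$ has two buyers $i$ and $i'$, each with budget $b$. If $n$ is odd, add a buyer with zero values and budget $1$. The block has contested items indexed by $x\in[-\frac12,\frac14]$, with measure $8b\,dx/p(x)$ and values
\[
v_{i'}=\frac{p(x)}2,\qquad v_i=\frac{p(x)e^x}2,\qquad
p(x)=\begin{cases}1&\text{if }0\le x\le h,\\\eps^2&\text{otherwise.}\end{cases}
\]
It also has mass $b\pi_{\theta_i}$ of items that only buyer $i$ values, at $1$. With $z=y_{i'}-y_i$, the spends are
\[
S_{i'}=be^{y_{i'}}(2+4z),\qquad S_i=be^{y_i}\big(4e^{1/4}-4e^z+\pi_{\theta_i}\big).
\]
Let $z_0=-h$, $z_1=2h$ and $\pi_j=e^{z_j}(6+4z_j)-4e^{1/4}\in[\frac12,1]$. When $\theta_i=j$, the equilibrium has $z=z_j$ and both multipliers are $\frac12+O(h)$. The formulas for the spends show that the market is $(\kappa_0,\omega)$-smooth with all $g_i\ge1/2$. The valuable items of a block have mass at most $7b/\eps^2\le1/(2k)$, by the hypothesis on $m$. Since $|\pi_0-\pi_1|=O(h)$, property (A) holds.

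\paragraph{Separation for (ii).}
Suppose the parameter equals $j$ on $B$, and put $u=\yg-y^*$. The blocks are separate markets. Apply Lemma~\ref{lem:stab} at $y^*$, and Bernstein's inequality with a union bound over $B$ only. With probability at least $0.9$, all coordinates of $u$ in these blocks are $O(\sqrt{c_1}\,\eps)$, and hence at most $h/4$ in absolute value. On this event buyer $i'$ spends exactly $b$. She wins none of the contested items with $x\in[0,h]$ if $j=0$, and all of them if $j=1$. Let $N_i$ be the number of these items, so that $\E N_i=8mh$.

The other contested items have values at most $\eps^2$. Whp her spend on them is within $O(b\eps^2)$ of its mean, uniformly in $z$. This follows from Bernstein's inequality on a grid of mesh $\eps^2$, together with monotonicity in $z$. Also $S_{i'}(\yg)/b=1+3u_{i'}-2u_i+O(\eps^2)$. Her budget equation therefore gives
\[
2u_i-3u_{i'}=j\,\beta^\gamma_{i'}\,\frac{N_i-8mh}{2m}+O(\eps^2).
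\]
By Lemma~\ref{lem:kmt} and the same bounds on Gaussian maxima as above, $\max_B(N_i-8mh)\gtrsim\sqrt{mh\log|B|}$ with probability at least $0.9$. Here the coupling error $O(L)$ is negligible, since $mh=c_0L/\eps$.

Consider the $1$-Lipschitz statistic $\frac15\sqrt m\max_B(2u_i-3u_{i'})$. With probability at least $3/4$ in each case, it is $O(\sqrt L\,\eps)$ if $j=0$, and at least a constant multiple of $\sqrt{L\eps}$ if $j=1$. This proves (B) with $r\asymp\min\{1,\sqrt{L\eps}\}$, and with it part (ii). \qed

\end{document}
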